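\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\bar}{\overline}
\newcommand{\R}{{\mathbb R}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\D}{\nabla}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\vare}{\varepsilon}
\newcommand{\Om}{\Omega}

\title[Structure of blowup regions]{A short proof of the structure theorem for blowup regions of the regularized Jang equation}
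\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we give a short proof of K.-W. Zhao's structure theorem \cite{Z} for the regions where regularized solutions to the Jang equation blow up. First, we observe that the estimates of Schoen and Yau amount to a uniform Lipschitz bound for the unit normals of the solutions, so that one limit vector field describes the whole decomposition of a blowup region. Second, we obtain the finiteness of the decomposition from Rolle's theorem.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Initial data set and constant expansion surfaces}
Throughout, $(M,g,k)$ is an \emph{asymptotically flat initial data set} with the decay rates of \cite{SY,Z}. In particular, $(M,g)$ is a smooth, connected, complete, noncompact Riemannian $3$-manifold without boundary, and $k$ is a smooth symmetric $(0,2)$-tensor. The decay rates matter only for the results of Schoen and Yau quoted in Section 2.

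The \emph{expansion} of a surface $\Si\subset M$ with unit normal $n$ is
\[
	\theta_\Si := \Div_\Si\, n - \tr_\Si\, k.
\]
By a \emph{constant expansion surface} (CES) we mean a smooth, closed, connected, embedded surface, with a chosen unit normal, on which $\theta_\Si$ is constant. The same formula defines the expansion of a hypersurface of $(M\times\R, g+dt^2)$, where $k$ and all functions on $M$ are pulled back by the projection. For the graph of a function $f$ with its downward normal, the expansion is
\[
	\rH(f)-\rK(f) := \Big(g^{ab}-\frac{f^af^b}{1+|\D f|^2}\Big)\Big(\frac{\D_a\D_b f}{\sqrt{1+|\D f|^2}}-k_{ab}\Big).
\]
A connected open set $U$ is the \emph{maximal domain} of a solution $f\in C^\infty(U)$ to the constant expansion equation $\rH(f)-\rK(f)=\Theta$ if $|f(x)|\to\infty$ as $x\to\pa U$.

\subsection{Jang equation and regularized equations}
The case $\Theta=0$ is the equation of Jang \cite{J}. In their proof of the positive energy theorem, Schoen and Yau \cite{SY} approached it through the solutions $f_s$ to the regularized equations
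\begin{equation}\label{eq: regularized}
	\rH(f_s)-\rK(f_s)=sf_s, \qquad f_s\to 0 \ \mbox{ at infinity},
\end{equation}
where $0<s\le 1$. Along a sequence $s_j\to0$, these may diverge on bounded regions enclosed by apparent horizons. Zhao \cite{Z} studied the interior of such a region by means of the \emph{capillary blowdown limit} $u=\lim s_jf_{s_j}$. His main result is the structure theorem \cite[Theorem 5.4]{Z}. It assumes that compact sets contain only finitely many marginally stable CES. It concludes that the closure of a blowup region splits into finitely many maximal domains and finitely many smooth foliations by CES, with expansion $u$ in each piece.

Zhao assembles the decomposition from limits taken at a countable dense set of reference points, and shows that infinitely many maximal domains would produce infinitely many marginally stable CES. This last step is the long one. It rests on a barrier proof of stability, curvature estimates for foliations by stable CES, the continuation of such foliations up to a marginally stable surface, and a quantitative study of thin maximal domains \cite[Sections 3.3, 4.2, 4.3 and 5.1]{Z}.

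In this paper, we prove the full theorem without these four ingredients, while keeping Zhao's idea of counting maximal domains by marginally stable surfaces. Near a surface on which maximal domains accumulate, there is a single foliation by CES that contains all of their boundaries. The expansion of this foliation is a function of one variable, and it takes the same value at the two ends of each maximal domain. Rolle's theorem gives a critical point in between, and the corresponding surface is marginally stable. No result of \cite{Z} is used. Beyond textbook material, we need only the facts from \cite{SY} and \cite{AMS} stated in Section 2, which are also used in \cite{Z}.

Several of our steps have precedents. Eichmair and Metzger noted in an appendix to \cite{EM} that the horizontal parts of the normals to graphs of prescribed mean curvature are equicontinuous, and Solomon \cite{So} showed that minimal foliations have Lipschitz normal fields. The alternative between graphs and cylinders goes back to \cite{SY}, and for translated solutions it appears in \cite[Theorem 3.6]{Z}. The stability of a limit of disjoint surfaces is a familiar principle; see \cite{MPR} and \cite[Section 2]{EM}. The local foliation is Galloway's construction \cite{Ga}, which Zhao applies at a later stage of his proof. Finally, Meeks and P\'erez \cite{MP} relate critical points of the mean curvature function of a smooth CMC foliation to the stability and nullity of its leaves.

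In Section 2, we collect the quoted results. In Section 3, we construct the limit normal field and read the decomposition off from it. In Section 4, we apply Rolle's theorem and prove the structure theorem, Theorem \ref{thm: structure}.

\section{Preliminaries}
\subsection{Properties of regularized solutions}
Let $h$ and $\bar{\D}$ denote the second fundamental form and the tangential gradient of a hypersurface of $M\times\R$.

\begin{prop}[\cite{SY}, Propositions 1 and 2, applied to (\ref{eq: regularized})]\label{prop: SY estimates}
There is a constant $C$, independent of $s\in(0,1]$, such that $|sf_s|+|s\D f_s|\le C$ on $M$, and such that on the graph of $f_s$
\[
	|h|\le C, \qquad \big|\bar{\D}\log (1+|\D f_s|^2)^{-1/2}\big|\le C.
\]
\end{prop}

\begin{prop}[\cite{SY}, Proposition 4]\label{prop: SY regions}
There are a sequence $s_j\to0^+$ and disjoint open sets $\Om_+,\Om_-,\Om_0$, whose union is dense in $M$, such that $f_{s_j}$ tends to $\pm\infty$ on $\Om_\pm$ and to a finite limit on $\Om_0$. Each of $\Om_\pm$ is the interior of a compact smooth domain, possibly empty or disconnected.
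\end{prop}

Fix any such sequence and a component $\Om$ of $\Om_+$, called a \emph{blowup region}. Write $f_j=f_{s_j}$ and $u_j=s_jf_j$. By Proposition \ref{prop: SY estimates}, a subsequence of $u_j$ converges locally uniformly. We fix any such subsequence, and its limit $u$ is the capillary blowdown limit. Taking further subsequences affects none of this.

\subsection{Linearization of the expansion}
Fix $\al\in(0,1)$. Let $\Si$ be a CES with normal $n$, and let $(y,\si)\mapsto\exp_y(\si n(y))$ be its Fermi coordinates. For small $w\in C^{2,\al}(\Si)$, let $\theta(w)\in C^{0,\al}(\Si)$ be the expansion of the graph $\si=w(y)$, oriented toward increasing $\si$. The operator $w\mapsto\theta(w)$ is smooth, quasilinear and elliptic. Its linearization at $0$ has the form
\[
	\cL_\Si=-\Delta^\Si+\mbox{lower order terms}.
\]
Since $\theta_\Si$ is constant, any variation of $\Si$ with normal velocity $\psi$ changes the expansion at the rate $\cL_\Si\psi$.

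\begin{prop}[\cite{AMS}, Lemmas 4.1 and 4.2]\label{prop: AMS}
The eigenvalue $\la_1$ of $\cL_\Si$ with least real part is real, and the following hold.
\begin{enumerate}
	\item[(1)] Both $\cL_\Si$ and its adjoint have positive eigenfunctions with eigenvalue $\la_1$.
	\item[(2)] If $\la_1\ge0$ and $\cL_\Si\psi$ is constant, then $\psi$ vanishes either identically or nowhere.
\end{enumerate}
\end{prop}

The surface $\Si$ is \emph{stable} if $\la_1\ge0$ and \emph{marginally stable} if $\la_1=0$. Integrating against the positive eigenfunction of the adjoint, we see that
\begin{equation}\label{eq: marginal}
	\mbox{$\Si$ is marginally stable if $\cL_\Si\psi=0$ for some $\psi>0$.}
\end{equation}

\section{Limits of regularized solutions}
\subsection{The limit normal field}
The level sets of $F_j(x,t)=f_j(x)-t$ are the vertical translates of the graph of $f_j$. They have expansion $u_j$ with respect to the unit normal field
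\[
	\nu_j=\frac{\D F_j}{|\D F_j|}=\eta_j-\beta_j\pa_t, \qquad \beta_j=\frac{1}{\sqrt{1+|\D f_j|^2}}, \qquad \eta_j=\beta_j\D f_j,
\]
which is defined on all of $M\times\R$ and does not depend on $t$.

\begin{lem}\label{lem: Lipschitz}
We have $|\D\nu_j|\le 2C$ on $M\times\R$.
\end{lem}

\begin{proof}
The derivative of $\nu_j$ along a level set is its shape operator. The remaining derivative $\D_{\nu_j}\nu_j$ is tangent to the level set. For a tangent vector $Y$, the symmetry of the Hessian gives
\[
	\lan\D_{\nu_j}\nu_j,Y\ran=\frac{\D^2F_j(\nu_j,Y)}{|\D F_j|}=Y\log|\D F_j|=-Y\log\beta_j.
\]
Hence $|\D\nu_j|^2=|h|^2+|\bar{\D}\log\beta_j|^2$, and Proposition \ref{prop: SY estimates} applies.
\end{proof}

By the Arzel\`a-Ascoli theorem, we may assume that $\nu_j$ converges locally uniformly to a Lipschitz unit vector field
\[
	\nu=\eta-\beta\pa_t, \qquad \beta\ge0.
\]
The pieces in the structure theorem will be the components of $Z$ and of $\bar{\Om}\setminus Z$, where $Z$ is the compact set
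\[
	Z:=\{x\in\bar{\Om}:\beta(x)=0\}.
\]

\begin{lem}\label{lem: boundary}
Along $\pa\Om$, the field $\eta$ is the inward unit normal $n$. Moreover, $\pa\Om\subset Z\ne\bar{\Om}$.
\end{lem}

\begin{proof}
Suppose $\eta(p)\ne n(p)$ at some $p\in\pa\Om$, and extend $V=n(p)-\eta(p)$ to a smooth vector field near $p$. The derivatives $Vf_j=\lan V,\eta_j\ran/\beta_j$ are bounded above near $p$, uniformly for large $j$. This is clear if $\beta(p)>0$. If $\beta(p)=0$, it holds because $\lan V,\eta\ran=\lan n,\eta\ran-1<0$ at $p$. On the other hand, $\lan V,n\ran>0$ at $p$. By Proposition \ref{prop: SY regions}, some short integral curve of $V$ near $p$ therefore runs from a point of $\Om_0\cup\Om_-$ to a point of $\Om$. The increment of $f_j$ along it tends to $+\infty$, a contradiction.

Thus $\eta=n$, and so $\beta=0$, on $\pa\Om$. For large $j$, the inward derivative of $f_j$ is then positive along $\pa\Om$. So $f_j$ has an interior maximum in $\Om$, at which $\beta_j=1$. It follows that $\max_{\bar{\Om}}\beta=1$.
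\end{proof}

\subsection{The shape of the limits}
A \emph{leaf} is a connected, properly embedded $C^1$ hypersurface of $M\times\R$, without boundary, that is orthogonal to $\nu$. We orient it by $\nu$.

\begin{lem}\label{lem: unique}
A connected $C^1$ hypersurface orthogonal to $\nu$ is contained in any leaf that it meets. In particular, distinct leaves are disjoint.
\end{lem}

\begin{proof}
In coordinates centered at a common point, both hypersurfaces are graphs $z=w(y)$ with $w(0)=0$. Orthogonality to $\nu$ reads $Dw=a(y,w)$, where $a$ is Lipschitz. On each ray from the origin this is an ordinary differential equation with a unique solution. Hence the intersection is open in the given hypersurface. It is also closed there, because leaves are closed sets.
\end{proof}

\begin{prop}\label{prop: leaves}
Every point of $M\times\R$ lies on a leaf, and the following hold.
\begin{enumerate}
	\item[(1)] Each leaf $S$ is smooth, $u$ is constant on $S$, and $\theta_S=u$.
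	\item[(2)] On each leaf, $\beta$ vanishes either identically or nowhere.
	\item[(3)] If $P_i\to P$, then a subsequence of the leaves through $P_i$ converges in $C^{2,\al}_{loc}$, with multiplicity one, to a properly embedded hypersurface having the leaf through $P$ as a component.
\end{enumerate}
\end{prop}

\begin{proof}
Around any point, take normal coordinates $(y,z)\in\R^3\times\R$ with $\pa_z=\nu$ at the origin, and let $Q=\{|y|<r,\ |z|<r\}$. For $r$ small and $j$ large, $\pa_zF_j>0$ in $Q$ and the planes $\nu_j^\perp$ have slope at most $1/4$ there. Consequently, any level set of $F_j$ has the following property.
\begin{enumerate}
	\item[$(*)$] If it meets $\frac12Q$, then its intersection with $Q$ is a single graph $z=w(y)$ over $\{|y|<r\}$, with $|w|\le 7r/8$.
\end{enumerate}
Lemma \ref{lem: Lipschitz} bounds $D^2w$. The equation $\theta=u_j$ is thus a uniformly elliptic linear equation for $w$ whose coefficients and right side are uniformly Lipschitz. The Schauder estimates give uniform interior $C^{2,\al'}$ bounds for $w$, where $\al<\al'<1$.

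Cover $M\times\R$ by countably many boxes $\frac12Q$, and consider the level sets of $F_j$ through a given point $P$. Along a diagonal subsequence, for each box either these level sets eventually miss $\frac12Q$, or the graphs in $(*)$ converge in $C^{2,\al}_{loc}$. The limit is a properly embedded hypersurface orthogonal to $\nu$. Its component $S$ through $P$ is a leaf, and by Lemma \ref{lem: unique} every leaf arises in this way.

(1) The function $u_j-s_jt=s_jF_j$ is constant on each level set, so $u$ is constant on $S$. The $C^2$ convergence gives $\theta_S=u$, and $S$ is smooth by elliptic regularity.

(2) The inequality $|\bar{\D}\beta_j|\le C\beta_j$ also passes to the $C^2$ limit. Now apply Gronwall's inequality along paths in $S$.

(3) Leaves inherit $(*)$ and the $C^{2,\al'}$ bounds, so the same diagonal argument applies to a sequence of leaves.
\end{proof}

\begin{prop}[Decomposition]\label{prop: decomposition}
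The set $Z$ has the following properties.
\begin{enumerate}
	\item[(1)] On the closure of each component $U$ of $\Om\setminus Z$, the function $u$ is constant, and $U$ is the maximal domain of a solution to $\rH(f)-\rK(f)=u(U)$.
	\item[(2)] $Z$ is a disjoint union of CES with normal $\eta$ and expansion $u$. We call them the \emph{sheets} of $Z$.
	\item[(3)] If $p_i\to p$ in $Z$, then for large $i$ the sheet through $p_i$ is the graph of a function $w_i$ over the sheet through $p$, and $w_i\to0$ in $C^{2,\al}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $x_0\in U$. Since $\D f_j=\eta_j/\beta_j\to\eta/\beta$ locally uniformly in $U$, the functions $f_j-f_j(x_0)$ converge in $C^1_{loc}(U)$ to a function $f$. Its graph is orthogonal to $\nu$, and so lies in a leaf $S$. By Proposition \ref{prop: leaves}, $u$ is constant on $\bar{U}$, the function $f$ is a smooth solution, and $\beta>0$ on $S$. If $f$ were bounded along a sequence tending to $\pa U$, then the closed set $S$ would contain a point over $\pa U\subset Z$, which is impossible.

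(2) Let $p\in Z$. On the leaf through $(p,0)$ we have $\beta\equiv0$, so $\pa_t$ is tangent to it. Hence this leaf is $\Si\times\R$, where $\Si$ is a connected, properly embedded surface with normal $\eta$ and constant expansion $u$. The cylinders over the components of $\pa\Om$ are leaves by Lemma \ref{lem: boundary}. So $\Si$ is either one of these components or disjoint from $\pa\Om$. In both cases $\Si\subset Z$, and $\Si$ is compact.

(3) Apply Proposition \ref{prop: leaves} (3) to the points $(p_i,0)$. The sheet through $p$ is compact and the convergence has multiplicity one. Along a subsequence, the sheet through $p_i$ therefore contains a graph as described, and equals that graph by connectedness. The same applies to every subsequence, which proves the claim.
\end{proof}

\subsection{Stability of CES}
A sheet is \emph{isolated} if some neighborhood of it meets no other sheet.

\begin{lem}\label{lem: stable}
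A sheet $\Si$ that is not isolated is stable.
\end{lem}

\begin{proof}
By Proposition \ref{prop: decomposition}, there are other sheets that are graphs of nowhere vanishing functions $w_i\to0$ in $C^{2,\al}(\Si)$. In a fixed Fermi neighborhood of $\Si$, we have $\lan\eta_j,\pa_\si\ran>0$, and hence $\pa_\si u_j>0$, for large $j$. So $u$ is nondecreasing in $\si$. Since sheets have expansion $u$, the constant
\[
	\theta(w_i)-\theta(0)=\cL_iw_i, \qquad \mbox{where}\quad \cL_i:=\int_0^1D\theta(\rho w_i)\,d\rho,
\]
is zero or has the sign of $w_i$. That is, $\cL_i|w_i|\ge0$. The coefficients of $\cL_i$ converge uniformly to those of $\cL_\Si$.

Suppose $\la_1<0$, and let $\phi>0$ be a corresponding eigenfunction. For large $i$ we have $\cL_i\phi<0$. Choose $m>0$ so that $|w_i|-m\phi$ has minimum zero. At a minimum point, ellipticity gives the contradiction
\[
	0\ge\cL_i(|w_i|-m\phi)\ge-m\cL_i\phi>0. \qedhere
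\]
\end{proof}

\section{Structure of blowup region}
\subsection{Collars and gaps}
A \emph{collar} of a sheet $\Si$ is a smooth diffeomorphism $\Psi$ from $(-\vare,\vare)\times\Si$ onto a neighborhood of $\Si$, with $\Psi(0,\cdot)=\mathrm{Id}_\Si$, such that each slice $\Si_\tau:=\Psi(\tau,\Si)$ is either a sheet or disjoint from $Z$. We always take $\vare$ so small that the slices with $\tau\ne0$ miss $\pa\Om$. The set
\[
	T:=\{\tau\in(-\vare,\vare):\Si_\tau\subset Z\}
\]
is closed in $(-\vare,\vare)$ and contains $0$. For an isolated sheet, Fermi coordinates give a collar with $T=\{0\}$.

\begin{lem}[cf. \cite{Ga}]\label{lem: collar}
A sheet $\Si$ that is not isolated has a collar all of whose slices are CES.
\end{lem}

\begin{proof}
Fix $p\in\Si$, and consider the map
\[
	\cT(w,c)=\big(\theta(w)-c,\ w(p)\big)\in C^{0,\al}(\Si)\times\R
\]
for $(w,c)$ near $(0,\theta_\Si)$ in $C^{2,\al}(\Si)\times\R$. Its derivative at that point is
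\[
	(\psi,a)\longmapsto\big(\cL_\Si\psi-a,\ \psi(p)\big),
\]
a Fredholm operator of index zero. It is injective by Lemma \ref{lem: stable} and Proposition \ref{prop: AMS} (2). So $\cT$ is a local diffeomorphism, and for small $\tau$ we may set
\[
	(w_\tau,c(\tau))=\cT^{-1}(0,\tau).
\]
By elliptic regularity, $w_\tau(y)$ is smooth in $(\tau,y)$. The function $\psi=\pa_\tau w_\tau|_{\tau=0}$ satisfies $\cL_\Si\psi=c'(0)$ and $\psi(p)=1$, so $\psi>0$, again by Proposition \ref{prop: AMS} (2). Hence $\Psi(\tau,y)=\exp_y\big(w_\tau(y)\eta(y)\big)$ foliates a neighborhood of $\Si$ by surfaces $\Si_\tau$ of constant expansion $c(\tau)$.

By Proposition \ref{prop: decomposition} (3), any sheet that comes sufficiently close to $\Si$ is the graph of a small $w\in C^{2,\al}(\Si)$. Its expansion $c$ is a constant close to $\theta_\Si$, and $\cT(w,c)=(0,w(p))$. This sheet is therefore the slice $\Si_{w(p)}$. After decreasing $\vare$, we obtain a collar.
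\end{proof}

From now on we use only these two kinds of collars. A \emph{gap} of a collar is a nonempty interval $(a,b)$, disjoint from $T$, whose endpoints belong to $T$.

\begin{prop}\label{prop: Rolle}
For each gap $(a,b)$, there is $\tau\in(a,b)$ such that $\Si_\tau$ is a marginally stable CES contained in $\Om$.
\end{prop}

\begin{proof}
A collar with a gap comes from Lemma \ref{lem: collar}. The region $\Psi((a,b)\times\Si)$ is connected and misses $Z$, and at least one of its two boundary sheets lies in $\Om$. So it is contained in a component of $\Om\setminus Z$. By Proposition \ref{prop: decomposition},
\[
	c(a)=u(\Si_a)=u(\Si_b)=c(b).
\]
Rolle's theorem gives $\tau\in(a,b)$ with $c'(\tau)=0$. The normal velocity $\psi_\tau$ of the foliation along $\Si_\tau$ is positive and satisfies $\cL_{\Si_\tau}\psi_\tau=c'(\tau)=0$. Now apply (\ref{eq: marginal}).
\end{proof}

\subsection{Structure theorem}
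We can now prove \cite[Theorem 5.4]{Z}. There the finiteness assumption is made for every compact subset of $M$, whereas we need it only in $\Om$.

\begin{thm}[Structure Theorem]\label{thm: structure}
Let $\Om$ be a component of $\Om_+$, and let $u=\lim s_jf_{s_j}$ be a capillary blowdown limit. Suppose that only finitely many marginally stable CES lie in $\Om$. Then $\bar{\Om}$ is a disjoint union
\[
	\bar{\Om}=\Big(\bigcup_{m=1}^{N_1}U_m\Big)\cup\Big(\bigcup_{n=1}^{N_2}\Phi_n\big([0,b_n]\times\Si_n\big)\Big), \qquad 1\le N_1,N_2<\infty,
\]
with the following properties.
\begin{enumerate}
	\item[(1)] The function $u$ is constant on $U_m$, and $U_m$ is the maximal domain of a solution to $\rH(f)-\rK(f)=u(U_m)$.
	\item[(2)] The map $\Phi_n:[0,b_n]\times\Si_n\to M$ is a smooth embedding, and each $\Phi_n(\tau,\Si_n)$ is a CES on which $\theta=u$. Here $b_n\ge0$, and $b_n=0$ means that the foliation consists of one surface.
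\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop: Rolle}, each collar has only finitely many gaps. If $0$ is a limit of positive elements of $T$, we can therefore choose a positive $b\in T$ such that $(0,b)$ contains no gap. Since $T$ is closed, this means $[0,b]\subset T$. The same holds on the negative side. After decreasing $\vare$, every sheet thus has a collar with
\begin{equation}\label{eq: models}
	T=\{0\},\quad [0,\vare),\quad (-\vare,0]\quad\mbox{or}\quad(-\vare,\vare).
\end{equation}

Cover the compact set $Z$ by finitely many of these collars. In each of them, $Z$ is connected and its complement has at most two components. Every component of $\Om\setminus Z$ has a boundary point in $Z$, and so meets one of the collars. Hence both $Z$ and $\Om\setminus Z$ have finitely many components. By Lemma \ref{lem: boundary}, both sets are nonempty and their union is $\bar{\Om}$. Let the $U_m$ be the components of $\Om\setminus Z$. They satisfy (1) by Proposition \ref{prop: decomposition}.

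Let $Z'$ be a component of $Z$. If it contains an isolated sheet, then it equals that sheet, and we take $b_n=0$. Otherwise, (\ref{eq: models}) shows that $Z'$ is a compact smooth domain bounded by sheets. Its boundary is nonempty because $M$ is connected and noncompact. Let $B$ be the quotient space of $Z'$ whose points are the sheets. It is Hausdorff, since distinct sheets have disjoint collars. The collar parameters $\tau\in T$ are charts on $B$. The transition from $\Psi$ to $\tilde{\Psi}$ is smooth, being the first component of $\tau\mapsto\tilde{\Psi}^{-1}(\Psi(\tau,y))$ for any fixed $y$. So $B$ is a compact connected $1$-manifold with nonempty boundary, that is, an interval $[0,b_n]$. The collars are local trivializations of $Z'\to B$, and a smooth fiber bundle over an interval is trivial. A trivialization is the required map $\Phi_n$. Its slices are sheets, so (2) follows from Proposition \ref{prop: decomposition}.
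\end{proof}

\begin{rmk}
\begin{enumerate}
	\item[(1)] Replacing $(k,f_s,u)$ by $(-k,-f_s,-u)$ and reversing normals gives the theorem for components of $\Om_-$.
	\item[(2)] The field $\eta$ is the companion vector field of \cite[Corollary 5.7]{Z}, whose continuity is deduced there from the structure theorem. By Lemma \ref{lem: Lipschitz}, it is Lipschitz even without the finiteness assumption.
\end{enumerate}
\end{rmk}

\end{document}
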